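\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Pinch-off and anomalous scaling in 3D spinodal turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lower bounds are derived for the velocity statistics of a symmetric binary fluid coarsening in the inertial hydrodynamic regime. It is proved from the Navier-Stokes equation that a smooth piece of interface whose mean curvature varies appreciably must be accompanied by velocity differences of at least the order of the capillary speed for its size. If a fixed fraction of the necks in the bicontinuous pattern break through such shapes, anomalous scaling follows. The structure function exponents obey $\zeta_p\le(9-p)/2$, and the flatness of the velocity gradient grows at least linearly with the Reynolds number. These results constrain the corrections that the three-length scaling theory leaves out, and they use no model of the energy cascade.
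\end{abstract}

\maketitle

A deep quench turns a 50/50 mixture of two liquids into a pair of interpenetrating domains, which then grow under the tension, $\sigma$, of the interface between them. This paper concerns the accompanying flow in three dimensions, for incompressible liquids with a common density, $\rho$, and viscosity, $\eta$. These parameters define a length $L_0=\eta^2/\rho\sigma$. The domain size, $L$, is expected to grow as $t$ while $L\ll L_0$ \cite{siggia}, and as $t^{2/3}$ once $L\gg L_0$ \cite{furukawa}. Simulations support both laws \cite{kendon01}, although $t^{1/2}$ \cite{grant} and $t^{4/7}$ \cite{solis} have also been proposed for the second, inertial regime.

Kendon \cite{kendon00} pointed out that one length cannot satisfy the energy balance in this regime. She added two more: a Taylor microscale, $\sim t^{1/2}$, for first derivatives of the velocity, and a Kolmogorov scale, $\sim t^{5/12}$, for second derivatives. That theory omits anomalous scaling, which is an unsolved problem even for a single fluid. Exact third-order laws have since been obtained for binary fluid turbulence \cite{pan}. Simulations of stirred emulsions have found strong intermittency \cite{emulsions}, with the most intense events located at breakup and coalescence \cite{crialesi}. I know of no derivation of anomalous exponents, or of bounds on them, for either the stirred or the freely coarsening mixture.

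Here I show that such bounds can be found without solving the turbulence problem. Coarsening requires necks to break at a known rate, and I prove an inequality that converts a count of these events into a lower bound on the velocity structure functions. The main consequences are,
\begin{equation}
\zeta_p\le\frac{9-p}{2},\qquad
F\equiv\frac{\langle|\nabla\mathbf v|^4\rangle}{\langle|\nabla\mathbf v|^2\rangle^2}
\ge c\,\frac{\sigma t}{\eta L},
\label{eq:main}
\end{equation}
where $\zeta_p$ is the scaling exponent of the structure function of order $p$, and $c>0$ is a constant. The first bound, obtained for $L\sim t^{2/3}$, excludes Kolmogorov's value $p/3$ for all $p>27/5$. The second holds for any power law of growth. For $L\sim t^{2/3}$ it makes the flatness $F$ grow at least as fast as $\mathrm{Re}_L=\rho L\dot L/\eta\sim t^{1/3}$, whereas $F$ is constant in the three-length theory.

The underlying inequality, Eq.~(\ref{eq:master}), is a theorem about the equations of motion. The step from there to Eq.~(\ref{eq:main}) uses a scaling assumption on the shape of the necks, Eq.~(\ref{eq:count}), and the usual estimate $\sigma/L$ for the energy density. Nothing is assumed about the size of the small-scale velocity, or about how fast a neck breaks. The idea of obtaining statistical tails by counting isolated singular events is borrowed from work on defect annihilation \cite{bray} and on Burgers turbulence \cite{ekms}. Charging each singularity a minimum, scale-invariant cost follows Caffarelli, Kohn and Nirenberg \cite{ckn}.


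Let $\chi=1$ in one liquid and $\chi=0$ in the other. The interface, $\Gamma$, has unit normal $\mathbf n$, pointing out of the first liquid, and mean curvature $H=\nabla_\Gamma\cdot\mathbf n$. In a periodic cube of volume $V$, the flow obeys $\nabla\cdot\mathbf v=0$, together with the transport and Navier-Stokes equations (NSE),
\begin{gather}
\partial_t\chi+\nabla\cdot(\chi\mathbf v)=0,\label{eq:chi}\\
\rho(\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v)
=\eta\nabla^2\mathbf v-\nabla P-\sigma H\mathbf n\,\delta_\Gamma .
\label{eq:nse}
\end{gather}
The energy is taken to be finite. The local argument below uses these equations only where $\Gamma$ is smooth, so the microscopic mechanism of reconnection plays no part in it.

The capillary force, tested against a solenoidal field $\bm\psi$, is $\sigma Q$, where integration by parts on $\Gamma$ gives,
\begin{equation}
Q=-\int_\Gamma H\,\mathbf n\cdot\bm\psi\,dA
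=\int_\Gamma\mathbf n\cdot\nabla\bm\psi\cdot\mathbf n\,dA .
\label{eq:Q}
\end{equation}
The capillary speed and time for a length $r$ are \cite{keller,lister},
\begin{equation}
u_r=\min\left\{(\sigma/\rho r)^{1/2},\ \sigma/\eta\right\},\qquad
\tau_r=r/u_r ,
\end{equation}
with the first value of $u_r$ applying for $r\ge L_0$.

Sweeping by larger eddies must be removed before anything can be said about velocity differences. Fix a smooth kernel $\varphi\ge0$, of unit integral and supported in the unit ball, and put $\varphi_r(\mathbf x)=r^{-3}\varphi(\mathbf x/r)$, with $10r$ less than the side of the cube. Given a point $\mathbf x_1$ and a time $t_1$, define a path by,
\begin{equation}
\dot{\mathbf X}=(\varphi_r*\mathbf v)(\mathbf X,t),\qquad
\mathbf X(t_1)=\mathbf x_1 ,
\end{equation}
and let $\mathbf w=\mathbf v-\dot{\mathbf X}$ be the relative velocity. The associated \emph{tube} is the region $|\mathbf x-\mathbf X(t)|<4r$, $t_1-\tau_r\le t\le t_1$.

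For a constant $K\ge1$, I call the interface near $(\mathbf x_1,t_1)$ an \emph{active patch} of size $r$ if two conditions hold.

(i) At each time in the tube, $\mathbf n$ extends from $\Gamma$ to a field $\mathbf m$ on the whole ball, with $|\mathbf m|\le1$ and $|\nabla\mathbf m|\le K/r$.

(ii) At time $t_1$, there is a solenoidal $\bm\psi$, supported in $|\mathbf x-\mathbf x_1|<r$, with $|\bm\psi|\le1$, $|\nabla\bm\psi|\le1/r$ and $|\nabla\nabla\bm\psi|\le1/r^2$, for which $Q\ge r/K$.

The first condition says that nothing much sharper than $r$ has been present in the tube. The second says that, at one instant, the Laplace pressure varies along the patch.


I first prove that, for every active patch,
\begin{equation}
\overline{|\mathbf w|^2}\ \ge\ c\,K^{-10}u_r^2 ,
\label{eq:local}
\end{equation}
where the bar is the average over the tube. In this proof, $c$ and $C$ are positive constants that depend only on $\varphi$ and may change from line to line. The argument is that a patch in a quiet fluid keeps its shape, and hence keeps exerting a force, to which the fluid must respond.

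Measure lengths in units of $r$ and times in units of $\tau_r$, and set $t_1=0$. Use coordinates centred on $\mathbf X(t)$, so that $\bm\psi$ moves with the tube, and let $B_k$ be the ball of radius $k$. Write,
\begin{equation}
J=\int_{-1}^0\!\int_{B_4}|\mathbf w|,\qquad
W=\int_{-1}^0\!\int_{B_4}|\mathbf w|^2 .
\end{equation}
The aim is to show that $W\ge cK^{-10}$. By the Cauchy-Schwarz inequality $W\ge cJ^2$, so it is enough to treat the case $J\le c_0K^{-5}$, where $c_0\le1$ is a small constant chosen below. Primes will denote quantities at an arbitrary time in $[-1,0]$, while unprimed $\chi$, $\Gamma$, $\mathbf n$, $\mathbf m$ and $Q$ refer to time $0$.

The first step is to bound the change of shape. Take a cutoff $h\ge0$ equal to 1 in $B_3$, vanishing outside $B_4$, and with $|\nabla h|\le1$. By (i) and the divergence theorem, the area of $\Gamma$ in $B_3$ is at most,
\begin{equation}
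\int_\Gamma h\,\mathbf m\cdot\mathbf n\,dA
=\int\chi\,\nabla\cdot(h\mathbf m)\le CK ,
\end{equation}
and the same holds for $\Gamma'$. Smoothing $\chi$ or $\chi'$ with $\varphi_\delta$, for $\delta\le1$, therefore changes it by at most $CK\delta$ in $L^1(B_2)$. In the moving frame, Eq.~(\ref{eq:chi}) holds with $\mathbf w$ in place of $\mathbf v$. Convolving it with $\varphi_\delta$ and integrating in time bounds $\varphi_\delta*(\chi'-\chi)$ by $CJ/\delta$ in $L^1(B_2)$. The choice $\delta=(J/K)^{1/2}$ gives,
\begin{equation}
D\equiv\int_{B_2}|\chi'-\chi|\le C(KJ)^{1/2}.
\label{eq:D}
\end{equation}

The second step is to show that $D$ controls the change of force. For this I use the tilt of one interface relative to the other, as in the relative energy method of Ref.~\cite{fischer}. Now let $h\ge0$ equal 1 in $B_1$ and vanish outside $B_2$, again with $|\nabla h|\le1$. The divergence theorem gives,
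\begin{multline}
\int_{\Gamma'}h\,(1-\mathbf n'\cdot\mathbf m)\,dA
+\int_{\Gamma}h\,(1-\mathbf n\cdot\mathbf m')\,dA\\
=\int(\chi'-\chi)\,\nabla\cdot[h(\mathbf m'-\mathbf m)]\le CKD .
\label{eq:tilt}
\end{multline}
Both surface integrals are non-negative, so each is at most $CKD$.

Let $G$ be the symmetric part of $\nabla\bm\psi$, and put $\mathbf Z=2G\mathbf m-(\mathbf m\cdot G\mathbf m)\mathbf m$. This field is supported in $B_1$, and $|\nabla\cdot\mathbf Z|\le CK$. For any unit vector $\mathbf e$,
\begin{multline}
\mathbf e\cdot G\mathbf e-\mathbf e\cdot\mathbf Z
=(\mathbf e-\mathbf m)\cdot G(\mathbf e-\mathbf m)\\
-(\mathbf m\cdot G\mathbf m)(1-\mathbf e\cdot\mathbf m).
\end{multline}
Since $|G|\le h$ and $|\mathbf e-\mathbf m|^2\le2(1-\mathbf e\cdot\mathbf m)$, the right side is at most $3h(1-\mathbf e\cdot\mathbf m)$ in magnitude. It vanishes on $\Gamma$ when $\mathbf e=\mathbf n$. Applying this to both interfaces, and using Eqs.~(\ref{eq:Q}) and (\ref{eq:tilt}),
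\begin{align}
|Q'-Q|&\le\left|\int(\chi'-\chi)\nabla\cdot\mathbf Z\right|
+3\int_{\Gamma'}h(1-\mathbf n'\cdot\mathbf m)\,dA\nonumber\\
&\le CKD .
\label{eq:stable}
\end{align}
By Eq.~(\ref{eq:D}), this is at most $Cc_0^{1/2}/K$. For small enough $c_0$, condition (ii) then gives $Q'\ge1/(2K)$ at every time in the tube.

The last step uses the NSE. In the present units, its inertial and viscous terms carry the coefficients $a=\rho u_r^2r/\sigma$ and $b=\eta u_r/\sigma$, and neither exceeds 1. Test it against $\theta(t)\bm\psi$, where $\theta=-6t(1+t)$ has unit integral and vanishes at both ends of the interval. The pressure drops out, leaving,
\begin{multline}
\int_{-1}^0\theta\,Q'\,dt=-\int_{-1}^0\!\int_{B_1}\big[a\dot\theta\,\mathbf w\cdot\bm\psi\\
+a\theta\,\mathbf w\cdot\nabla\bm\psi\cdot\mathbf w
+b\theta\,\mathbf w\cdot\nabla^2\bm\psi\big].
\label{eq:test}
\end{multline}
The motion of $\bm\psi$ has turned the advecting velocity into $\mathbf w$. The remaining factors of $\mathbf v$ could be replaced by $\mathbf w$ because $\bm\psi$, $\nabla^2\bm\psi$ and $\mathbf w\cdot\nabla\bm\psi$ all integrate to zero over space.

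Equation (\ref{eq:test}) implies $1/(2K)\le C(J+W)$. Reducing $c_0$ if necessary makes $CJ\le1/(4K)$, so $W\ge c/K$. This completes the proof of Eq.~(\ref{eq:local}).


To turn this into a statistical statement, I return to physical units. Let $\langle\cdots\rangle$ be the average over the cube and over a time window of length $T$. The structure function is $S_p(r)=\langle|\mathbf v(\mathbf x+\mathbf r)-\mathbf v(\mathbf x)|^p\rangle$, averaged also over the direction of $\mathbf r$. Suppose that the window contains $\mathcal N(r)VT$ disjoint tubes of active patches of size $r$. Then, for every $p\ge2$,
\begin{equation}
S_p(r)\ \ge\ c_p\,K^{-5p}\,\mathcal N(r)\,r^4u_r^{p-1},
\label{eq:master}
\end{equation}
where $c_p>0$ depends only on $p$ and $\varphi$.

To see this, note that $\dot{\mathbf X}$ is a weighted mean of $\mathbf v$. Jensen's inequality therefore gives, at each point of a tube,
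\begin{equation}
|\mathbf w(\mathbf x)|^p\le\frac{C}{r^3}\int_{|\mathbf s|\le5r}
|\mathbf v(\mathbf x+\mathbf s)-\mathbf v(\mathbf x)|^p\,d\mathbf s .
\label{eq:jensen}
\end{equation}
Any such $\mathbf s$ is a sum of five vectors of length $r$. Rotating all six vectors together and using Minkowski's inequality gives $S_p(s)\le5^pS_p(r)$. Integrated over all the tubes, the right side of Eq.~(\ref{eq:jensen}) is thus at most $C5^pVT\,S_p(r)$. By Eq.~(\ref{eq:local}) and H\"older's inequality, each tube contributes at least a constant times $K^{-5p}u_r^p\,r^3\tau_r$ to the left side. Equation (\ref{eq:master}) follows.

From here on, constants may depend on $p$ and $K$, and on the constants in the scaling assumptions. Since $S_p(r)\le2^p\langle|\mathbf v|^p\rangle$ and $S_p(r)\le r^p\langle|\nabla\mathbf v|^p\rangle$, Eq.~(\ref{eq:master}) also bounds the moments of the velocity and of its gradient.

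The tails of their distributions can be bounded too. In each tube, $\overline{|\mathbf w|^2}\le C\,\overline{|\mathbf v|^2}$, and Poincar\'e's inequality gives $\overline{|\mathbf w|^2}\le Cr^2\,\overline{|\nabla\mathbf v|^2}$. So for a small enough constant $c_1$,
\begin{equation}
\overline{|\mathbf v|^2}\ge2c_1^2u_r^2,\qquad
\overline{|\nabla\mathbf v|^2}\ge2c_1^2/\tau_r^2 .
\label{eq:tube}
\end{equation}
Values below $c_1u_r$ and $c_1/\tau_r$, respectively, supply at most half of these amounts. Summing over tubes, with $\Theta$ the unit step function,
\begin{align}
\big\langle|\mathbf v|^2\,\Theta(|\mathbf v|-c_1u_r)\big\rangle&\ge c\,\mathcal N(r)\,r^4u_r,
\label{eq:tailv}\\
\big\langle|\nabla\mathbf v|^2\,\Theta(|\nabla\mathbf v|-c_1/\tau_r)\big\rangle&\ge c\,\mathcal N(r)\,r^3/\tau_r .
\label{eq:tailg}
\end{align}


So far no scaling hypothesis has been used. It enters only through the rate $\mathcal N(r)$, for which I take $T$ to be the time in which $L$ doubles, so that $T\propto t$.

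In a bicontinuous pattern that obeys dynamical scaling, the Euler characteristic of $\Gamma$ is $-g_0V/L^3$, with $g_0>0$. Such behavior has been observed in viscous coarsening \cite{bouttes}. Breaking a neck raises the Euler characteristic by 2, whereas coalescence and the loss of a droplet lower it. At least $7g_0V/16L^3$ necks must therefore break during the window.

An isolated breaking neck satisfies (i) at every small scale. Let $\varrho(t)$ be the radius of the largest ball that can be rolled over both sides of $\Gamma$ in its neighborhood. This radius tends to zero, and $t_1$ can be taken as the first time that it reaches $2r/K$. Up to that time, (i) holds with $\mathbf m=\max(0,1-K|d|/r)\nabla d$, where $d$ is the signed distance to $\Gamma$.

Condition (ii) holds, for large enough $K$, on any given smooth shape along which $H$ varies. To check this, take $\bm\psi=\nabla\times\mathbf A$ in Eq.~(\ref{eq:Q}). Stokes' theorem gives,
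\begin{equation}
Q=\int_\Gamma\mathbf A\cdot(\mathbf n\times\nabla_\Gamma H)\,dA ,
\end{equation}
which is positive when $\mathbf A$ is a localized positive multiple of $\mathbf n\times\nabla_\Gamma H$. By Eq.~(\ref{eq:stable}), the condition persists for all nearby shapes that satisfy (i).

Computations of two-fluid pinch-off find self-similar necks joining two cones, in both the inviscid \cite{day} and the viscous \cite{lister} range, and the viscous shape has been confirmed by experiment \cite{cohen}. On a cone of half-angle $\beta$, the magnitude of $H$ at distance $s$ from the apex is $|\cot\beta|/s$, which is not constant. Such necks therefore satisfy (ii) with a $K$ that is independent of $r$.

My assumption is weaker than self-similar collapse. It is that a fixed fraction of the breaking necks supply active patches with disjoint tubes, so that,
\begin{equation}
\mathcal N(r)\ge\frac{g}{L^3T}\qquad\text{for }r_{\min}\le r\le\epsilon L ,
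\label{eq:count}
\end{equation}
where $K$, $g$ and $\epsilon$ are positive and independent of time. The cutoff $r_{\min}$ is the smallest size at which the interface can be treated as sharp. I take $r_{\min}\le L_0$ unless stated otherwise.


Consider first the structure functions. With $U=(\sigma/\rho L)^{1/2}$, Eqs.~(\ref{eq:master}) and (\ref{eq:count}) give, for $L_0\le r\le\epsilon L$,
\begin{equation}
S_p(r)\ge c\,\frac{L}{UT}\,U^p\left(\frac rL\right)^{(9-p)/2}.
\label{eq:Sp}
\end{equation}
For $L\sim t^{2/3}$ the factor $L/UT$ is constant. If $S_p(r)$ scales as $U^p(r/L)^{\zeta_p}$ over an inertial range that widens without limit, the first part of Eq.~(\ref{eq:main}) follows. In particular, $\zeta_6\le3/2$ and $\zeta_8\le1/2$. The values measured for a single fluid are about 1.8 and 2.2 \cite{frisch}, so spinodal turbulence is more intermittent than ordinary turbulence.

For $p>9$ the bound increases as $r$ decreases, which signals a broad distribution of the velocity itself. With $L\sim t^{2/3}$, Eq.~(\ref{eq:tailv}) becomes,
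\begin{equation}
\big\langle|\mathbf v|^2\,\Theta(|\mathbf v|-u)\big\rangle\ge c\,U^2(U/u)^7 ,
\label{eq:tail}
\end{equation}
for $c_1\epsilon^{-1/2}U\le u\le c_1\sigma/\eta$. This is the tail produced by a probability of order $(U/u)^9$ for the speed to exceed $u$.

The velocity gradient becomes anomalous at a lower order. Let $E$ be the kinetic plus interfacial energy per unit volume at the start of the window. As in Ref.~\cite{kendon00}, I take $E\le C\sigma/L$. No more than this can be dissipated, so,
\begin{equation}
\langle|\nabla\mathbf v|^2\rangle\le C\sigma/(\eta LT).
\label{eq:energy}
\end{equation}
On the other hand, Eq.~(\ref{eq:master}) with $p=4$ gives $\langle|\nabla\mathbf v|^4\rangle\ge c\,\mathcal N(r)u_r^3$. At any $r\le L_0$ this is at least $c(\sigma/\eta)^3/(L^3T)$. Dividing by the square of Eq.~(\ref{eq:energy}) gives the second part of Eq.~(\ref{eq:main}). Only one value of $r$ is needed in Eq.~(\ref{eq:count}) for this conclusion.

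Using all sizes gains a logarithm. Insert Eq.~(\ref{eq:tailg}), with $\gamma=c_1/\tau_r$, into the identity,
\begin{equation}
\langle|\nabla\mathbf v|^4\rangle=2\int_0^\infty\gamma\,
\big\langle|\nabla\mathbf v|^2\,\Theta(|\nabla\mathbf v|-\gamma)\big\rangle\,d\gamma .
\end{equation}
The range $r_{\min}\le r\le L_0$ contributes at least $c\int\mathcal N(r)u_r^3\,dr/r$, and hence,
\begin{equation}
F\ge c\,\frac{\sigma T}{\eta L}\left[1+\ln\frac{L_0}{r_{\min}}\right].
\label{eq:F}
\end{equation}
For $L\sim t^\alpha$ this grows as $t^{1-\alpha}$, so the slower growth laws of Refs.~\cite{grant,solis} would only strengthen the divergence. For $\alpha=2/3$ it is linear in $\mathrm{Re}_L$. In a single fluid, the flatness grows roughly as the sixth root of the Reynolds number \cite{ishihara}.

These results are compared with the three-length theory in Table~\ref{tab}. They also show that adding a fourth or fifth length would not repair it. Suppose that $\langle|\nabla\mathbf v|^p\rangle\sim t^{-\kappa_p}$ for $1<p<4$, with $\kappa_2=5/3$ as in Ref.~\cite{kendon00}. Each moment defines a length,
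\begin{equation}
\ell_p=U/\langle|\nabla\mathbf v|^p\rangle^{1/p}\sim t^{\kappa_p/p-1/3},
\end{equation}
and $\ell_2$ is the Taylor microscale. Equation (\ref{eq:master}) at $r=L_0$ gives $\kappa_p\le3$ for $p\ge2$, so $\kappa_p/p<\kappa_2/2$ once $p>18/5$. But $\kappa_p$ is concave, by H\"older's inequality, and therefore continuous. The exponents of the lengths $\ell_p$ thus fill an interval.

The length for second derivatives fails in a different way. H\"older's and Sobolev's inequalities bound the integral of $|\nabla\mathbf v|^2$ over a ball of radius $4r$ by $Cr^2$ times the integral of $|\nabla^2\mathbf v|^2$ over the cube. With Eq.~(\ref{eq:tube}), any active patch with $r\le L_0$ then gives,
\begin{equation}
\int_{t_1-\tau_r}^{t_1}dt\int_V|\nabla^2\mathbf v|^2\ge c\,\sigma/\eta .
\end{equation}
An integrable function cannot have integrals bounded below on arbitrarily short intervals. For a strictly sharp interface, a single neck that stays active as $r\to0$ therefore makes $\langle|\nabla^2\mathbf v|^2\rangle$ infinite. The time-averaged mean square viscous force then defines no length at all. The divergence can be as weak as a logarithm, however, so it need not be visible at a realistic interfacial width.


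It remains to consider how Eq.~(\ref{eq:count}) could be wrong. Almost all necks might break while remaining close to a shape of constant mean curvature, such as a cylinder or a catenoid. Both are unstable once they are long enough, and neither is what Refs.~\cite{day,lister,cohen} find, but I have not excluded this possibility from the equations. The bounds do tolerate a slow approach to it. By Eq.~(\ref{eq:master}), $F\ge cK^{-20}t^{1/3}$ for $L\sim t^{2/3}$, with $c$ independent of $K$. At fixed $g$, a bounded flatness would require $K$ to grow as a power of time, even at the fixed scale $L_0$.

The count could also be too low, since it ignores coalescence and the retraction of films. Such events can only strengthen the bounds: an extra factor $(L/r)^q$ in $\mathcal N(r)$ lowers the bound on $\zeta_p$ by $q$.

Stirring does not alter the local argument. Because $\bm\psi$ integrates to zero, a smooth body force $\mathbf f$ adds at most $Cr^4\max|\nabla\mathbf f|$ to the force $\sigma Q\ge\sigma r/(2K)$, which is negligible at small $r$. Equation (\ref{eq:master}) therefore also applies to stirred emulsions of matched liquids, with $\mathcal N$ supplied by the breakup rate.


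To summarize, the NSE requires every active patch of interface to be accompanied by velocity differences of at least the order of $u_r$, and topology fixes the minimum rate at which necks break. Given Eq.~(\ref{eq:count}), these two facts force anomalous scaling. The three-length theory remains compatible with the bounds for the domain size, the rms velocity and the mean dissipation. It cannot describe gradient moments beyond order $18/5$, or structure functions beyond order $27/5$. The results are one-sided: they do not determine $\zeta_p$, and they do not derive the $t^{2/3}$ law.

A test would need some care, since the prefactors have not been optimized and may be small. If a simulation has $r_{\min}>L_0$, the bound on $F$ in Eq.~(\ref{eq:main}) is reduced by the factor $(L_0/r_{\min})^{3/2}$. Equation (\ref{eq:Sp}) does not require $L_0$ to be resolved, so $S_6$ and $S_8$ are the more accessible quantities. Real liquids offer a much wider range of scales. For the water-paraffin parameters quoted in Ref.~\cite{kendon00}, $L_0\approx40$~nm and $\sigma/\eta\approx24$~m\,s$^{-1}$, while $U\approx2.4$~cm\,s$^{-1}$ at $L=4$~cm. The two speeds that limit the tail in Eq.~(\ref{eq:tail}) are then three decades apart.

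\begin{thebibliography}{99}
\bibitem{siggia} E. D. Siggia, Phys. Rev. A \textbf{20}, 595 (1979).
\bibitem{furukawa} H. Furukawa, Phys. Rev. A \textbf{31}, 1103 (1985).
\bibitem{kendon01} V. M. Kendon, M. E. Cates, I. Pagonabarraga, J.-C. Desplat and P. Bladon, J. Fluid Mech. \textbf{440}, 147 (2001).
\bibitem{grant} M. Grant and K. R. Elder, Phys. Rev. Lett. \textbf{82}, 14 (1999).
\bibitem{solis} F. J. Solis and M. Olvera de la Cruz, Phys. Rev. Lett. \textbf{84}, 3350 (2000).
\bibitem{kendon00} V. M. Kendon, Phys. Rev. E \textbf{61}, R6071 (2000); arXiv:cond-mat/9910287.
\bibitem{pan} N. Pan and S. Banerjee, arXiv:2603.12143.
\bibitem{emulsions} M. Crialesi-Esposito, G. Boffetta, L. Brandt, S. Chibbaro and S. Musacchio, arXiv:2301.01537.
\bibitem{crialesi} M. Crialesi-Esposito, A. Rivi\`ere and S. Chibbaro, arXiv:2606.05788.
\bibitem{bray} A. J. Bray, Phys. Rev. E \textbf{55}, 5297 (1997).
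\bibitem{ekms} W. E, K. Khanin, A. Mazel and Ya. Sinai, Phys. Rev. Lett. \textbf{78}, 1904 (1997).
\bibitem{ckn} L. Caffarelli, R. Kohn and L. Nirenberg, Commun. Pure Appl. Math. \textbf{35}, 771 (1982).
\bibitem{keller} J. B. Keller and M. J. Miksis, SIAM J. Appl. Math. \textbf{43}, 268 (1983).
\bibitem{lister} J. R. Lister and H. A. Stone, Phys. Fluids \textbf{10}, 2758 (1998); W. W. Zhang and J. R. Lister, Phys. Rev. Lett. \textbf{83}, 1151 (1999).
\bibitem{fischer} J. Fischer and S. Hensel, Arch. Ration. Mech. Anal. \textbf{236}, 967 (2020).
\bibitem{bouttes} D. Bouttes, E. Gouillart and D. Vandembroucq, arXiv:1605.09542; H. Henry and G. Tegze, arXiv:1709.01299.
\bibitem{day} R. F. Day, E. J. Hinch and J. R. Lister, Phys. Rev. Lett. \textbf{80}, 704 (1998); D. Leppinen and J. R. Lister, Phys. Fluids \textbf{15}, 568 (2003).
\bibitem{cohen} I. Cohen, M. P. Brenner, J. Eggers and S. R. Nagel, Phys. Rev. Lett. \textbf{83}, 1147 (1999).
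\bibitem{frisch} U. Frisch, \emph{Turbulence} (Cambridge University Press, 1995).
\bibitem{ishihara} T. Ishihara, T. Gotoh and Y. Kaneda, Annu. Rev. Fluid Mech. \textbf{41}, 165 (2009).
\end{thebibliography}

\begin{table*}
\begin{ruledtabular}
\begin{tabular}{lllll}
\multicolumn{2}{l}{\textit{quantity}} & \textit{three-length theory} & \textit{present bound} & \textit{incompatible for}\\
\hline
structure function exponent & $\zeta_p$ & $p/3$ & $\le(9-p)/2$ & $p>27/5$\\
velocity moment & $\langle|\mathbf v|^p\rangle$ & $t^{-p/3}$ & $\gtrsim t^{-3}$ & $p>9$\\
gradient moment & $\langle|\nabla\mathbf v|^p\rangle$ & $t^{-5p/6}$ & $\gtrsim t^{-3}$ & $p>18/5$\\
gradient flatness & $F$ & constant & $\gtrsim t^{1/3}$ & $t\to\infty$\\
mean square second derivative & $\langle|\nabla^2\mathbf v|^2\rangle$ & $t^{-7/3}$ & infinite if $r_{\min}=0$ & a sharp interface\\
\end{tabular}
\end{ruledtabular}
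\caption{\textit{Velocity statistics in the inertial regime, for $L\sim t^{2/3}$ and $p\ge2$. The three-length entries are those implied by Ref.~\cite{kendon00} with a Kolmogorov cascade and no anomalous corrections. The bounds assume Eq.~(\ref{eq:count}), and the bound on $F$ also uses Eq.~(\ref{eq:energy}).}}
\label{tab}
\end{table*}

\end{document}
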